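# Long-time existence for thin elastic rods at and beyond the von Kármán scaling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abels and Ameismeier proved that a periodic elastic rod of thickness $h$, with well-prepared displacement of size $h^{1+\theta}$, has a classical solution on any fixed time interval if $\theta\ge1$ and $h$ is small. We extend this to all $\theta>-\theta_0$, for an absolute constant $\theta_0>0$. The range includes arbitrarily large data at the von Kármán scaling $\theta=0$. We obtain lifespans that grow like a power of $1/h$, remove the assumptions on rotation and torque, and weaken the preparation of the data. At $\theta=0$ the rod can rotate about its axis through angles of order one, and we identify the limit equations.

## 1. Setting and results

Let $S\subset\mathbb R^2$ be a bounded smooth domain with $|S|=1$ and $\int_Sx_2=\int_Sx_3=\int_Sx_2x_3=0$. Put $\mathbb T=\mathbb R/L\mathbb Z$, $\Omega=\mathbb T\times S$ and $\nabla_h=(\partial_1,h^{-1}\partial_2,h^{-1}\partial_3)$. The stored energy $W$ is frame indifferent and smooth near $I$, with $W(I)=0$ and $W\ge c\operatorname{dist}^2(\cdot,SO(3))$. As in [1], we consider
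$$
\ddot u-h^{-2}\operatorname{div}_hDW(I+\nabla_hu)=hf,\qquad DW(I+\nabla_hu)\nu|_{\partial\Omega}=0. \tag{1}
$$
Fix a small $\delta_0=\delta_0(W,S,L)$ and let $\mathcal U=\{F:\det F>0,\ |F^TF-I|<\delta_0\}$. A *solution* belongs to $\bigcap_{j=0}^4C^j_tH^{4-j}_x$ and satisfies $I+\nabla_hu\in\mathcal U$.

Data are *admissible* if $u(0)\in H^4$, $\dot u(0)\in H^3$, $I+\nabla_hu(0)\in\mathcal U$, $f\in C^3([0,T]\times\overline\Omega)$, and the boundary condition and its first two time derivatives hold at $t=0$. Higher time derivatives at $t=0$ are computed from (1).

### Previous results

Let $u$ have size $h^{1+\theta}$ and $f$ size $h^\theta$.

- Abels and Ameismeier [1, Theorem 3.1] prove existence on each fixed $[0,T]$ for small $h$, if $\theta\ge1$. They require four initial time derivatives of $u$ to have the same size as $u$. The rotational moments of the data and the axial torque must be smaller by a further factor $h$. In [2] they prove convergence to a linear beam equation for $\theta=1$.
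- For plates and planar strips, where there is no axial rotation, Abels, Mora and Müller [3] treat $\theta>0$, and $\theta=0$ with small data.
- Cianci and Schmidt [4] derive limit equations for clamped rods at $\theta=0$. They assume that the three-dimensional solutions exist.

To my knowledge, [1] is the best previous existence result for (1).

### New results

We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the $L^2(\Omega)$ product and norm, $\bar v$ for the mean over $S$, and $\langle v\rangle$ for the mean over $\Omega$. Set
$$
v_S=(0,v_2,v_3),\quad Jv=e_1\times v,\quad Q_\phi=e^{\phi J},\quad x^\perp=Jx_S,\quad x^h=(x_1,hx_2,hx_3),
$$
and $\mu=\|x_S\|^2$, $\ell\varphi=h^{-1}\operatorname{sym}\nabla_h\varphi$. The deformation gradient, scaled strain and scaled velocity are
$$
\hat F=I+\nabla_hu,\qquad E=\frac{\hat F^T\hat F-I}{2h^2},\qquad \hat V=\frac{\dot u-\langle\dot u\rangle}{h}.
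$$
For $\lambda\in[h^2,1]$ let $Z=(Z_0,Z_1)=(\lambda\partial_t,\partial_1)$. With $s_\alpha=\min(2,3-|\alpha|)$, define
$$
\|v\|_*=\sum_{|\alpha|\le3}\|Z^\alpha v\|_{H^{s_\alpha}},\qquad 
\mathcal N_\lambda(t)=\sum_{|\alpha|\le3}\|Z^\alpha\hat V\|+\|E\|_*.
$$
Well-prepared data correspond to $\lambda=1$. Smaller $\lambda$ allows faster oscillations. For the force we use a norm controlled by hypothesis (3.8) of [1]:
$$
\|f\|_T=\sum_{j+k\le3,\,k\le2}\|\partial_t^j\partial_1^kf\|_{L^1_tL^2}
+\sum_{j+k\le2}\|\partial_t^j\partial_1^kf\|_{L^\infty_tL^2}
+\sum_{j+k\le1}\|\partial_t^j\partial_1^kf\|_{L^\infty_tH^1}.
$$

**Theorem 1.** There are an absolute constant $p\ge1$ and constants $c,C>0$, depending only on $W,S,L$, with the following property. Let $0<h\le1$, $h^2\le\lambda\le1$ and $m,T>0$. Suppose that the data are admissible, that $\mathcal N_\lambda(0)+\|f\|_T\le m$, and that
$$
hm\Big(1+\frac T\lambda\Big)(1+m+m^2T)^p\le c. \tag{2}
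$$
Then (1) has a unique solution on $[0,T]$. It has the form
$$
x^h+u=\langle u\rangle+Q_{\phi(t)}(x^h+hU),\qquad (U,x^\perp)=0, \tag{3}
$$
and on $[0,T]$ it satisfies
$$
\mathcal N_\lambda+\|\ell U\|_*+\|\nabla_hU\|_*+\sum_{|\alpha|\le3}\|Z^\alpha\dot U\|+|\dot\phi|\le Cm(1+m+m^2T)^p.
$$

**Corollary 2.** Fix any $M>0$. Let the data be admissible and $h$ sufficiently small.

(a) If $\mathcal N_1(0)+\|f\|_T\le Mh^\theta$, one can take $T=c_Mh^{-\kappa}$, where $\kappa>0$ is given by
$$
\kappa=1+\theta\quad(\theta\ge1),\qquad \kappa=2\theta+\frac{1-\theta}{p+1}\quad\Big(-\frac1{2p+1}<\theta\le1\Big).
$$

(b) If $\theta\ge0$, $\mathcal N_\lambda(0)+\|f\|_T\le Mh^\theta$ and $h^{1+\theta}/\lambda\to0$, one can take any fixed $T$. Then $\mathcal N_\lambda\le C_{M,T}h^\theta$.

(c) The existence assertion of [1, Theorem 3.1] holds for every $\theta>-1/(4p+2)$, without its torque hypothesis (3.9).

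(d) If $\theta>1$ and $f=0$, no preparation is needed: the bound $\|\hat V(0)\|_{H^3}+\|E(0)\|_{H^3}\le Mh^\theta$ gives existence up to $T=c_Mh^{1-\theta}$.

Let $\mathbb C=D^2W(I)$, which is positive definite on symmetric matrices. Define the Young modulus $Y>0$ and the symmetric matrix $E_*$ by
$$
\mathbb CE_*=Ye_1\otimes e_1,\qquad (E_*)_{11}=1.
$$
Put $I_j=\int_Sx_j^2$ and $\mathbb I_\phi=Q_\phi\operatorname{diag}(0,I_2,I_3)Q_\phi^T$. A prime denotes $\partial_1$.

**Theorem 3.** Fix $\theta\ge0$, $M$, $T$ and $f_0\in C^3$. Consider admissible data with $f=h^\theta f_0$, $\mathcal N_\lambda(0)\le Mh^\theta$ and $h/\lambda\to0$. Let $w_h=h^{-1-\theta}(\bar u-\langle u\rangle)_S$, and let $\phi_h$ be the angle in (3).

(a) Suppose that $(w_h,\dot w_h,\phi_h,\dot\phi_h)(0)$ converges in $L^2\times L^2\times\mathbb R^2$. Then $(w_h,\phi_h)$ converges in $C^1([0,T];H^2\times\mathbb R)$. The limit is the unique solution in this class, with $w\in L^\infty_tH^4$ and the limiting initial values, of
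$$
\begin{aligned}
\ddot w+Y\mathbb I_\phi w''''-\frac{\iota Y}{2L}\|w'\|^2w''&=(\bar f_0-\langle f_0\rangle)_S,\\
\mu\ddot\phi&=\iota\big[Y(\mathbb I_\phi w'',Jw'')+(f_0,Q_\phi x^\perp)\big].
\end{aligned} \tag{4}
$$
Here $\iota=1$ if $\theta=0$, and $\iota=0$ otherwise.

(b) Let $I_2\ne I_3$ and $0\le\theta<1$. There is a smooth force $f_0(t,x_1)$, vanishing near $t=0$, such that the solution with zero initial data satisfies
$$
\liminf_{h\to0}\,h^{-2\theta}\max_{[0,T]}|h^{-1}(u,x^\perp)|>0.
$$

The data in (b) satisfy every hypothesis of [1] except $\theta\ge1$. Hence the bound $h^{-1}(u,x^\perp)=O(h^{1+\theta})$, which is part of the conclusion of [1], fails for each $\theta\in[0,1)$. This is why we work in a rotating frame.

I have not optimised $p$, and I do not claim that the lifespans are sharp. In the borderline case $\theta=0$, $\lambda=h$, Theorem 1 gives only a time $T(M)>0$ independent of $h$.

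### Method and cited tools

Tangential differentiation followed by elliptic regularity is the scheme of [1, 3]. The new point is that the critical nonlinear terms reduce, up to small errors, to terms involving the tension and the angular velocity. These terms are linear in the highest norm, so the estimate closes without smallness of $m$. The reduction uses correctors modelled on the static recovery sequences of [7], and integration by parts in time in the spirit of normal forms [8]. For constant $\phi$, the first equation in (4) is of Woinowsky-Krieger type; see [9].

Besides the classical Korn and Sobolev inequalities, we use boundary regularity for the linear traction problem, stated in Lemma 7, and the following result.

**Local theory** ([5, Theorem 1.1], in the form recorded in [1, Theorem 3.2 and Appendix A]). *For fixed $h$, admissible data generate a unique maximal solution. It continues past a time $T_*$ if $\hat F$ stays in a compact subset of $\mathcal U$ and $u$ is bounded in $C^2([0,T_*)\times\overline\Omega)$.*

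We extend $f$ beyond $T$ when using this. The theorem applies because $\Omega$ is diffeomorphic to a solid torus in $\mathbb R^3$, and on $\mathcal U$
$$
D^2W(F)[H,H]\ge c|\operatorname{sym}F^TH|^2-C\delta_0|H|^2.
$$
Freezing coefficients and using Korn's inequality on cells of length $h$ gives the required Gårding inequality.

The qualitative assumption $f\in C^3$ is made only to quote [5]. In [1] the local theory is used for $f\in W^{3,1}_tL^2\cap W^{1,1}_tH^2$. With that version, our proof also applies to such $f$ when $\|f\|_T<\infty$.

## 2. Linear estimates

Constants $C$ depend only on $W,S,L$. The embeddings $H^1\subset L^6$ and $H^2\subset L^\infty$ give $\|vw\|_*\le C\|v\|_*\|w\|_*$. They also give
$$
\int|v_1v_2v_3|\le C\prod_i\|v_i\|_{H^{s_i}}\qquad\text{if } s_i\in\{0,1,2\},\ s_1+s_2+s_3\ge2. \tag{5}
$$
Note that $s_\beta+s_\gamma+s_\delta\ge2$ whenever each multi-index has order at most $3$ and the total order is at most $7$.

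Let $\pi_h$ be the Fourier projection on $\mathbb T$ onto frequencies of modulus at most $1/h$. For a vector field $\varphi$ put $a[\varphi]=\partial_1\pi_h\bar\varphi_S$ and
$$
A[\varphi]=a[\varphi]\otimes e_1-e_1\otimes a[\varphi]+\frac L{h\mu}\big(\pi_h\overline{\varphi\cdot x^\perp}\big)J,\qquad 
B[\varphi]=\frac{\nabla_h\varphi-A[\varphi]}h.
$$
Thus $A[\varphi]$ is skew and depends only on $x_1$. Directly from the definition,
$$
\|a[\varphi]\|_{H^{-1}(\mathbb T)}+h\|A[\varphi]\|\le C\|\varphi\|,\qquad 
\langle A[\varphi]\rangle=\frac{(\varphi,x^\perp)}{h\mu}J. \tag{6}
$$

**Lemma 4.** For $0\le s\le3$,
$$
\|\partial_1A[\varphi]\|_{H^s}+\|B[\varphi]\|_{H^s}\le C\|\ell\varphi\|_{H^s}.
$$
If $\varphi\perp x^\perp$, the same bound holds for $\|A[\varphi]\|_{H^{s+1}}+\|\nabla_h\varphi\|_{H^s}$.

*Proof.* We use the standard cell argument, as in [3, Lemma 2.1]. Divide $\mathbb T$ into intervals of length comparable to $h$. Apply Korn's inequality on unions of neighbouring cells and interpolate the resulting skew matrices linearly. This gives a skew field $\tilde A(x_1)$ with
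$$
\|\nabla_h\varphi-\tilde A\|+h\|\tilde A'\|\le Ch\|\ell\varphi\|.
$$
Define $A^0$ like $A[\varphi]$, but without $\pi_h$. Averaging the first column, and using Poincaré's inequality on $S$ for $\varphi-h\tilde Ax_S$, gives $\|A^0-\tilde A\|\le Ch\|\ell\varphi\|$.

Now $A[\varphi]=\pi_h\tilde A+\pi_h(A^0-\tilde A)$. The case $s=0$ follows from $\|\partial_1\pi_hv\|\le h^{-1}\|v\|$ and $\|v-\pi_hv\|\le h\|v'\|$.

For higher $s$, note that $A$ and $B$ commute with $\partial_1$. Second derivatives of a field are linear combinations of first derivatives of its symmetric gradient. Hence, for $j=2,3$, the entries of $\partial_jB=h^{-1}\partial_j\nabla_h\varphi$ are fixed linear combinations of entries of $h\nabla_h\ell\varphi$. The last assertion follows from (6). ∎

**Lemma 5.** There are linear maps $\psi[\cdot]$ and $r_0[\cdot]$, defined on symmetric matrix fields $P\in H^1(\mathbb T)$, such that
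$$
P=\langle P_{11}\rangle E_*+\ell\psi[P]+hr_0[P],
$$
$$
\|r_0[P]\|+h^{-1}\|\nabla_h\psi[P]\|\le C\|P\|_{H^1},\qquad 
\|\psi[P]\|\le Ch\|P_{11}\|_{H^{-1}}+Ch^2\|P\|.
$$
Moreover, for $\varphi\perp x^\perp$,
$$
\|A[\varphi]\|_{H^1}\le C\|\ell\varphi+P\|+Ch\|P\|_{H^1}. \tag{7}
$$

*Proof.* Put $P^\circ=P-\langle P_{11}\rangle E_*$, so that $\langle P^\circ_{11}\rangle=0$. With $\partial_1^{-1}$ the mean-free primitive, define
$$
v=\sum_{j=2,3}x_j(P^\circ e_j+P^\circ_{1j}e_1),\quad 
\psi[P]=h(\partial_1^{-1}P^\circ_{11})e_1+h^2v,\quad 
r_0[P]=-\operatorname{sym}(v'\otimes e_1).
$$
The identity and the bounds follow by direct computation, as does $\|A[\psi[P]]\|_{H^1}\le Ch\|P\|_{H^1}$.

By periodicity, $\langle(\ell\varphi)_{11}\rangle=0$, so $|\langle P_{11}\rangle|\le C\|\ell\varphi+P\|$. Thus $\|\ell(\varphi+\psi[P])\|$ is bounded by the right side of (7). Apply Lemma 4 to $\varphi+\psi[P]$ and use $\langle A[\varphi]\rangle=0$. ∎

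Define the symmetric bilinear maps
$$
b(\varphi,\chi)=\operatorname{sym}(\nabla_h\varphi^T\nabla_h\chi),\quad 
\rho(\varphi,\chi)=\langle a[\varphi]\cdot a[\chi]\rangle,\quad 
\psi(\varphi,\chi)=\psi\big[\operatorname{sym}(A[\varphi]^TA[\chi])\big].
$$

**Lemma 6.** We have $b=\rho E_*+\ell\psi+hr$ with $r$ symmetric and bilinear, and
$$
|\rho(\varphi,\chi)|+h^{-1}\|\psi(\varphi,\chi)\|\le C\|A[\varphi]\|_{H^1}\|\chi\|. \tag{8}
$$
If $\varphi,\chi\perp x^\perp$ and $s_1,s_2,s_3$ are as in (5), then
$$
|(\tau,r(\varphi,\chi))|+h^{-1}|(\tau,\nabla_h\psi(\varphi,\chi))|\le C\|\tau\|_{H^{s_1}}\|\ell\varphi\|_{H^{s_2}}\|\ell\chi\|_{H^{s_3}}. \tag{9}
$$

*Proof.* Let $P=\operatorname{sym}(A[\varphi]^TA[\chi])$. Then $P_{11}=a[\varphi]\cdot a[\chi]$, and Lemma 5 gives the identity with
$$
r=r_0[P]+\operatorname{sym}\big(B[\varphi]^T\nabla_h\chi+A[\varphi]^TB[\chi]\big).
$$
Symmetry of $r$ follows from the identity. Functions in $H^1(\mathbb T)$ are multipliers on $H^1$, $L^2$ and $H^{-1}$. So Lemma 5 and (6) give (8), while Lemmas 4 and 5 and (5) give (9). ∎

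**Lemma 7.** Let $1\le s\le3$ and $\varphi\in H^{s+1}$. Suppose that $h\operatorname{div}_h(\mathbb C\ell\varphi+\Pi)=v$ in $\Omega$ and $(\mathbb C\ell\varphi+\Pi)\nu=0$ on $\partial\Omega$. Then
$$
\|\ell\varphi\|_{H^s}\le C\Big(\sum_{j\le s}\|\partial_1^j\ell\varphi\|+\|\Pi\|_{H^s}+\|v\|_{H^{s-1}}\Big).
$$

*Proof.* In the variables $(x_1/h,x_2,x_3)$, the field $w=\varphi/h^2$ solves the $h$-independent traction problem on $\mathbb R\times S$, and $\operatorname{sym}\nabla w=\ell\varphi$. Boundary regularity [6, Theorem 4.18] gives
$$
\|w\|_{H^{s+1}((0,1)\times S)}\le C(\|w\|_{H^1}+\|\Pi\|_{H^s}+\|v\|_{H^{s-1}}),
$$
with the norms on the right taken over $(-1,2)\times S$. Subtracting an infinitesimal rigid motion, we may replace $\|w\|_{H^1}$ by $\|\operatorname{sym}\nabla w\|$. Squaring and integrating over translates gives
$$
\|(h\nabla_h)^s\ell\varphi\|\le C(\|\ell\varphi\|+\|\Pi\|_{H^s}+\|v\|_{H^{s-1}}).
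$$
Apply this to $\partial_1^j\varphi$, at orders $1,\dots,s-j$. ∎

## 3. The rotating frame

In Sections 3–5, $u$ is a solution on $[0,T']$, $T'\le T$, with $\mathcal N_\lambda(0)+\|f\|_T\le m$. We assume that $\mathcal N_\lambda\le K$ on $[0,T']$ for some $K\ge m$. Put $\eta=hK(1+T/\lambda)$.

The symbol $\Lambda$ denotes a quantity $C(1+K)^q$ with $q$ absolute, and may change from line to line. For each of the finitely many $\Lambda$ that occur we assume
$$
\Lambda\eta\le(m/K)^2. \tag{S}
$$
Thus $\Lambda hK$ is as small as we need, $\Lambda hK^2\le\Lambda\eta K\le m$, and $\Lambda\eta K^2\le m^2$. In Section 6 we deduce (S) from (2).

**Construction of the frame.** Write $D_i$ for the components of $\nabla_h$. Differentiating the definition of $E$ gives
$$
\hat Fe_k\cdot D_i\hat Fe_j=h^2(D_iE_{jk}+D_jE_{ik}-D_kE_{ij}). \tag{10}
$$
Since $\hat F^{-1}$ is bounded, this yields first $\|\nabla_h\hat F\|_{L^4}\le ChK$ and then $\|\nabla_h\hat F\|_{H^1}\le ChK$. Also $\langle\hat F\rangle e_1=e_1$ and $\operatorname{dist}(\hat F,SO(3))\le Ch^2K$. Hence at each time $\|\hat F-Q_{\phi_*}\|_{H^2}\le ChK$ for some $\phi_*$.

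With $y=x^h+u$, set
$$
z(t)=\frac1{h\mu}\int_\Omega(y_2+iy_3)(x_2-ix_3)\,dx.
$$
Poincaré's inequality on $S$ gives $z=e^{i\phi_*}+O(hK)$. Let $\phi=\arg z\in C^4$, $Q=Q_\phi$ and $\omega=\dot\phi$, and define $U$ by the first identity in (3). Then $\langle U\rangle=0$ and $(U,x^\perp)=\mu\operatorname{Im}(e^{-i\phi}z)=0$. Put
$$
G=\nabla_hU,\quad F=Q^T\hat F=I+hG,\quad A=A[U],\quad B=B[U],
$$
$$
\xi=x_S+U,\quad V=Q^T\hat V=\dot U+\omega J\xi,\quad g=Q^T(f-\langle f\rangle).
$$
We have $E=\ell U+\frac12b(U,U)$ and $\|G\|_{H^2}\le CK$. By Lemma 4,
$$
\|\ell U\|_{H^2}+\|A\|_{H^3}+\|B\|_{H^2}\le\Lambda K. \tag{11}
$$

**Equations.** On $\mathcal U$, frame indifference gives $W(F)=\Phi(\frac12(F^TF-I))$, with $\Phi$ smooth, $D\Phi(0)=0$ and $D^2\Phi(0)=\mathbb C$. The symmetric stress $\sigma=h^{-2}D\Phi(h^2E)$ satisfies $\|\sigma-\mathbb CE\|_*\le Ch^2K^2$. Set
$$
\mathcal D=\dot V+\omega JV-g=\ddot U+2\omega J\dot U+\dot\omega J\xi+\omega^2J^2\xi-g. \tag{12}
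$$
Then (1) becomes $h\mathcal D=\operatorname{div}_h(F\sigma)$ with $F\sigma\nu=0$. In weak form,
$$
(\mathcal D,\varphi)+(\sigma,\ell\varphi)+(G\sigma,\nabla_h\varphi)=0\qquad(\varphi\in H^1). \tag{13}
$$
The last two terms add up to $(\sigma,\ell_F\varphi)$, where
$$
\ell_F\varphi=\ell\varphi+b(U,\varphi)=h^{-1}\operatorname{sym}(F^T\nabla_h\varphi).
$$
Since $\nabla_h(J\xi)=JF/h$, we have $\ell_F(J\xi)=0$. Testing with $J\xi$ gives the balance of angular momentum:
$$
\dot{\mathcal J}=(g,J\xi),\qquad \mathcal J=(V,J\xi). \tag{14}
$$
The constraint $U\perp x^\perp$ gives
$$
(V,x^\perp)=\omega d,\qquad d=\mu+(U,x_S)=\mu|z|. \tag{15}
$$

**Lemma 8.** For $\varphi\perp x^\perp$, $\vartheta\in\{\frac12,1\}$ and $s\le2$,
$$
\|A[\varphi]\|_{H^1}+\|\nabla_h\varphi\|\le C\|\ell\varphi+\vartheta b(U,\varphi)\|,\qquad 
\|\nabla_h\varphi\|_{H^s}\le C\|\ell_F\varphi\|_{H^s}.
$$

*Proof.* Let $\mathcal E=\ell\varphi+\vartheta b(U,\varphi)$ and $P=\vartheta\operatorname{sym}(A^TA[\varphi])$. By (11) and Lemma 4,
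$$
\|\vartheta b(U,\varphi)-P\|+h\|P\|_{H^1}\le\Lambda hK\|\ell\varphi\|.
$$
So (7) and $\nabla_h\varphi=A[\varphi]+hB[\varphi]$ give
$$
\|A[\varphi]\|_{H^1}+\|\nabla_h\varphi\|\le C\|\mathcal E\|+h(C+\Lambda K)\|\ell\varphi\|.
$$
Insert $\|\ell\varphi\|\le\|\mathcal E\|+CK\|\nabla_h\varphi\|$ and absorb the last term using (S). This proves the first estimate.

For $\vartheta=1$ we have the identity
$$
Fe_k\cdot D_iD_j\varphi=h(D_i\mathcal E_{jk}+D_j\mathcal E_{ik}-D_k\mathcal E_{ij})-D_iFe_j\cdot D_k\varphi.
$$
Here $F^{-1}$ is bounded in $H^2$ and $\|\nabla_hF\|_{H^1}\le ChK$. For $s=1,2$ it follows that
$$
\|\nabla_h^2\varphi\|_{H^{s-1}}\le C\|\mathcal E\|_{H^s}+ChK\|\nabla_h\varphi\|_{H^s},
$$
and we absorb again. ∎

From now on, a multi-index subscript denotes a derivative: $v_\alpha=Z^\alpha v$. For $\alpha\ne0$,
$$
E_\alpha=\ell_FU_\alpha+\tfrac12\sum_{0<\beta<\alpha}\tbinom\alpha\beta b(U_\beta,U_{\alpha-\beta}). \tag{16}
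$$
If $|\alpha|\le3$, each product in this sum has a factor of order one. Induction on $|\alpha|$, using Lemma 8 and $H^2\cdot H^s\subset H^s$ for $s\le2$, therefore gives $\|G\|_*\le\Lambda K$. Also $\omega=\operatorname{Im}(\dot z/z)$ and $|Z_0^j\dot z|\le CK$ for $j\le3$. Lemma 4 and the product rule now give the *rough bounds*
$$
\begin{gathered}
\|G\|_*+\|\ell U\|_*+\|A\|_*+\|B\|_*+\|\sigma\|_*+\|G\sigma\|_*\le\Lambda K,\\
\|A_\alpha\|_{H^1}+\|V_\alpha\|+\|\dot U_\alpha\|+|\omega_\alpha|+h^{-1}|(d-\mu)_\alpha|\le\Lambda K\quad(|\alpha|\le3),\\
\|\mathcal D_\alpha\|\le\Lambda K/\lambda\quad(|\alpha|\le2).
\end{gathered} \tag{17}
$$
The bound on $d$ uses $\|U_\alpha-\bar U_\alpha\|\le Ch\|G_\alpha\|$.

## 4. Bounds independent of $K$

Define
$$
X_k=m+\sup_{[0,T']}\sum_{|\alpha|\le k}(\|V_\alpha\|+\|E_\alpha\|),\qquad 0\le k\le3.
$$
The symbol $\Lambda_k$ denotes a quantity $C(1+X_k+TX_k^2)^q$ with $q$ absolute. It does not involve $K$. The energy identity
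$$
\frac d{dt}\Big(\tfrac12\|V\|^2+h^{-4}\int\Phi(h^2E)\Big)=(g,V)
$$
gives $X_0\le Cm$.

**Lemma 9.** For $|\alpha|\le k\le3$,
$$
|\omega_\alpha|+\|\dot U_\alpha\|+\|A_\alpha\|_{H^1}+\|G_\alpha\|+\|\ell U_\alpha\|+\|B_\alpha\|+\|\sigma_\alpha\|+\|(G\sigma)_\alpha\|\le\Lambda_kX_k. \tag{18}
$$
If also $k\ge1$, then
$$
\begin{aligned}
\|A_\alpha\|_{H^1}+\|G_\alpha\|+\|\dot U_\alpha\|&\le\Lambda_{k-1}X_k,\\
\|U_\alpha\|+|\omega_\alpha|+\|\dot U_\alpha-V_\alpha\|&\le\Lambda_{k-1}X_{k-1}.
\end{aligned} \tag{19}
$$
Finally,
$$
\|Z_0^j\dot\omega\|_{L^1(0,T')}\le\Lambda_j\qquad(j\le2). \tag{20}
$$

*Proof.* By (15) and (17), $|\omega_\alpha|\le CX_k$. Lemma 8 with $\vartheta=\frac12$ gives $\|A\|_{H^1}+\|G\|\le CX_0$.

Write $G=A+hB$ and bound the terms containing $h$ by (17) and (S). For $|\beta|+|\gamma|\le3$ this gives $\|\sigma_\gamma\|\le C\|E_\gamma\|+m$ and
$$
\|b(U_\beta,U_\gamma)\|\le C\|A_\beta\|_{H^1}\|A_\gamma\|_{H^1}+m,\qquad 
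\|G_\beta\sigma_\gamma\|\le C\|A_\beta\|_{H^1}\|\sigma_\gamma\|+m.
$$
Induction using (16) and Lemma 8 yields, for $k\ge1$,
$$
\|A_\alpha\|_{H^1}+\|G_\alpha\|\le CX_k+\Lambda_{k-1}X_{k-1}.
$$
The rest of (18) follows from $\ell U=E-\frac12b(U,U)$, Lemma 4, $\|U_\alpha\|\le C\|G_\alpha\|$ and $\dot U=V-\omega J\xi$.

To estimate $\dot\omega$, test (13) with $x^\perp$. This gives
$$
(\mathcal D,x^\perp)=-h^{-1}(\sigma,P)-(\sigma,B^TJ),\qquad P=\operatorname{sym}(A^TJ).
$$
Since $Je_1=0$, we have $P_{11}=0$. So Lemma 5 gives $P=\ell\psi[P]+hr_0[P]$, with $\|\psi[P_\beta]\|\le Ch^2\|A_\beta\|$. Using (13) again with $\psi[P]$, and then (15), we obtain
$$
\partial_t(\omega d)=(g-\omega JV,x^\perp)-(\sigma,B^TJ+r_0[P])+h^{-1}(G\sigma,\nabla_h\psi[P])+h^{-1}(\mathcal D,\psi[P]).
$$
Apply $Z_0^j$ with $j\le2$. Use (17) for the last term and for $\omega\dot d$. Use (18) and Lemma 5 for the other terms. The result is
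$$
|Z_0^j\dot\omega|\le\Lambda_j\Big(X_j^2+\sum_{i\le2}\|\partial_t^if\|\Big)+\frac{\Lambda hK^2}\lambda. \tag{21}
$$
Integration and (S) give (20). Multiplying (21) by $\lambda$ gives the bound on $\omega_\alpha$ in (19).

For $\alpha\ne0$, the field $U_\alpha$ equals $G_\beta e_1$ or $\lambda\dot U_\beta$ with $|\beta|=|\alpha|-1$. Hence $\|U_\alpha\|\le\Lambda_{k-1}X_{k-1}$. The remaining bounds follow from $V_\alpha-\dot U_\alpha=(\omega J\xi)_\alpha$. ∎

## 5. The energy estimate

**Proposition 10.** For $k=1,2,3$ we have $X_k\le\Lambda_{k-1}X_{k-1}$.

*Proof.* Fix $|\alpha|=k$. Call a term *acceptable* if its modulus is at most $\Lambda_{k-1}X_{k-1}X_k$. By (S), terms bounded by $\Lambda\eta K^2$ are acceptable.

Time integrals are over an interval $[t_1,t_2]\subset(0,T')$, and $[\,\cdot\,]_{t_1}^{t_2}$ denotes the increment. Apply $Z^\alpha$ to the equation and test with $\dot U_\alpha$. Since
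$$
\dot E_\alpha=\ell_F\dot U_\alpha+\sum_{0<\beta\le\alpha}\tbinom\alpha\beta b(U_\beta,\dot U_{\alpha-\beta}), \tag{22}
$$
we obtain
$$
\int(\mathcal D_\alpha,\dot U_\alpha)+\int(\sigma_\alpha,\dot E_\alpha)
+\sum_{0<\beta\le\alpha}\tbinom\alpha\beta\big(\mathcal T_{\alpha-\beta,\beta,\alpha}-\mathcal T_{\alpha,\beta,\alpha-\beta}\big)=0, \tag{23}
$$
where $\mathcal T_{\gamma,\beta,\delta}=\int(\sigma_\gamma,b(U_\beta,\dot U_\delta))$.

For $k=3$ this requires interpretation. We test with the symmetric time difference quotient $\Delta_\epsilon U_\alpha\in C^0_tH^1\cap C^1_tL^2$ and let $\epsilon\to0$. The distributions $\ddot U_\alpha$ and $\dot\omega_\alpha$ are first integrated by parts onto this test function. By (16), identity (22) holds with $\Delta_\epsilon E_\alpha$ and $\Delta_\epsilon U_\alpha$, up to an error tending to zero in $C^0_tL^2$.

For a bounded trilinear form $\mathcal M$, continuous $v,w$, and $c\in C^1$, a change of variables shows that
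$$
\int\big(\mathcal M(c,\Delta_\epsilon v,w)+\mathcal M(c,v,\Delta_\epsilon w)+\mathcal M(\dot c,v,w)\big)\to[\mathcal M(c,v,w)]_{t_1}^{t_2}.
$$
This justifies integration by parts against a $C^1$ factor, and differentiation of symmetric quadratic forms. These are the only operations applied to rough factors below, so we write the limits as ordinary integrals.

**Step 1: the elastic term.** Write $\sigma_\alpha=\mathbb C_tE_\alpha+h^2R$, where $\mathbb C_t=D^2\Phi(h^2E)$. The remainder $R$ consists of products of at least two factors $E_\beta$ with $0<|\beta|<k$. So $\|R\|+\|Z_0R\|\le\Lambda K^2$. Also $\|\dot{\mathbb C}_t\|_{L^\infty}\le Ch^2K/\lambda$. Integration by parts gives
$$
\int(\sigma_\alpha,\dot E_\alpha)=\tfrac12[(\mathbb C_tE_\alpha,E_\alpha)]_{t_1}^{t_2}+O(\Lambda\eta K^2).
$$

**Step 2: reduction of the terms $\mathcal T$.** Lemma 6 and (13) give
$$
(\sigma_\gamma,b(\varphi,\chi))=(\sigma_\gamma,E_*)\rho(\varphi,\chi)-(\mathcal D_\gamma,\psi(\varphi,\chi))+\mathcal R_\gamma(\varphi,\chi), \tag{24}
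$$
where $\mathcal R_\gamma=h(\sigma_\gamma,r)-((G\sigma)_\gamma,\nabla_h\psi)$ is symmetric. We take $(\varphi,\chi)=(U_\beta,\dot U_\delta)$ and treat the three terms, starting with the last.

By (9) and (17), $|\mathcal R_\gamma(U_\beta,U_\delta)|\le\Lambda hK^3$ for any three indices of order at most $3$ and total order at most $7$. There are three cases.

- If $\delta=\alpha-\beta$, write $\dot U_\delta=\lambda^{-1}Z_0U_\delta$ and use this bound directly.
- If $\delta=\alpha$ and $\beta<\alpha$, integrate by parts in time. The derivative falls on a factor of order at most $2$.
- If $\delta=\beta=\alpha$, then $\gamma=0$. Use symmetry to move the derivative onto $\sigma$ and $G\sigma$.

In each case the total order is at most $2k+1\le7$. Hence $\int\mathcal R_\gamma(U_\beta,\dot U_\delta)=O(\Lambda\eta K^2)$.

Next let $\Psi=\psi(U_\beta,\dot U_\delta)$. By (8), $\|\Psi\|\le\Lambda hK^2$. If $|\gamma|\le2$, then (17) gives $\int(\mathcal D_\gamma,\Psi)=O(\Lambda\eta K^2)$.

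If $|\gamma|=3$, then $|\delta|\le2$. We have $\dot\Psi=\psi(\dot U_\delta,\dot U_\beta)+\psi(U_\beta,\ddot U_\delta)$, so (8) and Lemma 5 give
$$
\|\dot\Psi\|+\|\partial_1\Psi\|\le\Lambda hK^2/\lambda.
$$
Write $\mathcal D_\gamma=\dot V_\gamma+(\omega JV)_\gamma-g_\gamma$. Integrate the first term by parts in time, and estimate the second directly. For the third use $\|g_\gamma\|_{L^1_tL^2}\le\Lambda K$, unless $\gamma=(0,3)$, in which case move one $\partial_1$ onto $\Psi$. Again the result is $O(\Lambda\eta K^2)$.

Finally put $n=\frac{YL}2\rho(U,U)=\frac Y2\|a[U]\|^2$. By periodicity,
$$
(\mathbb CE,E_*)=Y\int_\Omega E_{11}=\tfrac Y2\|a[U]+hBe_1\|^2.
$$
Therefore $(\sigma_\gamma,E_*)=n_\gamma+O(\Lambda hK^2)$. Together with (8), this proves
$$
\mathcal T_{\gamma,\beta,\delta}=\int n_\gamma\,\rho(U_\beta,\dot U_\delta)+O(\Lambda\eta K^2). \tag{25}
$$

**Step 3: the tension terms.** For $|\gamma|\le k$, expand $n_\gamma$ and apply (8), with the factor of lower order in the first slot. By (18) and (19),
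$$
|n_\gamma|\le\Lambda_{k-1}X_{k-1}^2.
$$
Similarly $|\dot n|=YL|\rho(U,\dot U)|\le\Lambda_0X_0^2$.

Unless $\beta=\delta=\alpha$, one of $\beta,\delta$ has order less than $k$. Then $|\rho(U_\beta,\dot U_\delta)|\le\Lambda_{k-1}X_{k-1}X_k$. Since $TX_{k-1}^2\le\Lambda_{k-1}$, the integral in (25) is acceptable.

In the remaining case the integral equals
$$
\tfrac12[n\rho(U_\alpha,U_\alpha)]_{t_1}^{t_2}-\tfrac12\int\dot n\,\rho(U_\alpha,U_\alpha).
$$
This too is acceptable, because
$$
\rho(U_\alpha,U_\alpha)\le C\|A_\alpha\|_{H^1}\|U_\alpha\|\le\Lambda_{k-1}X_kX_{k-1}.
$$

**Step 4: the force.** If $\alpha\ne(0,3)$, then $\|g_\alpha\|_{L^1_tL^2}\le\Lambda_{k-1}m$, so $\int(g_\alpha,\dot U_\alpha)$ is acceptable. If $\alpha=(0,3)$, this integral equals
$$
-[(\partial_1^2g,G_\alpha e_1)]_{t_1}^{t_2}+\int(\partial_1^2\dot g,G_\alpha e_1).
$$
It is acceptable since $\|\partial_1^2g\|_{L^\infty_tL^2}+\|\partial_1^2\dot g\|_{L^1_tL^2}\le\Lambda_0m$.

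**Step 5: the inertial terms.** Apply $Z^\alpha$ to the last expression in (12). The term $\ddot U_\alpha$ contributes $\frac12[\|\dot U_\alpha\|^2]_{t_1}^{t_2}$. The term $2\omega J\dot U_\alpha$ contributes zero. The contribution of $\omega^2J^2U_\alpha$ is acceptable because $T\sup\omega^2\le\Lambda_0$.

Next consider the terms
$$
\omega_\beta J\dot U_{\alpha-\beta}\ \ (\beta>0),\qquad 
\dot\omega_\beta JU_{\alpha-\beta}\ \ (\beta<\alpha),\qquad 
\omega_\beta\omega_\gamma J^2\xi_{\alpha-\beta-\gamma}\ \ (\beta>0).
$$
In each, the first factor has $L^1_t$ norm at most $\Lambda_{k-1}$ by (20). The remaining factor has $L^\infty_tL^2$ norm at most $\Lambda_{k-1}X_{k-1}$ by (18) and (19). So their contributions are acceptable.

Only $\dot\omega_\alpha J\xi$ remains. It vanishes unless $\alpha=(k,0)$. Put $\Theta=\|J\xi\|^2$. Applying $Z^\alpha$ to $\mathcal J=(\dot U,J\xi)+\omega\Theta$ gives
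$$
(\dot U_\alpha,J\xi)=\mathcal J_\alpha-\Theta\omega_\alpha-\Gamma,\qquad 
\Gamma=\sum_{0<\beta\le\alpha}\tbinom\alpha\beta\big((\dot U_{\alpha-\beta},JU_\beta)+\omega_{\alpha-\beta}\Theta_\beta\big).
$$
Hence
$$
\int\dot\omega_\alpha(J\xi,\dot U_\alpha)=\big[\omega_\alpha(J\xi,\dot U_\alpha)+\tfrac12\Theta\omega_\alpha^2\big]_{t_1}^{t_2}
+\int\big(\tfrac12\dot\Theta\omega_\alpha^2+\omega_\alpha\dot\Gamma-\omega_\alpha\dot{\mathcal J}_\alpha\big).
$$
Lemma 9 and (14) give
$$
\Theta+|\dot\Theta|\le\Lambda_0,\qquad |\omega_\alpha|\le\Lambda_{k-1}X_{k-1},\qquad \|\omega_\alpha\|_{L^1}\le\lambda\Lambda_{k-1},
$$
$$
\lambda|\dot\Gamma|=|Z_0\Gamma|\le\Lambda_{k-1}X_{k-1}X_k,\qquad \|\dot{\mathcal J}_\alpha\|_{L^1}\le\Lambda_{k-1}m.
$$
Thus every term is acceptable.

**Conclusion.** By (23), the increment of $\|\dot U_\alpha\|^2+(\mathbb C_tE_\alpha,E_\alpha)$ is acceptable. Let $t_1\to0$. Since $V=Q^T\hat V$, we have $\|V_\alpha(0)\|+\|E_\alpha(0)\|\le\Lambda_{k-1}m$. Use the positivity of $\mathbb C_t$, and use (19) to pass between $\dot U_\alpha$ and $V_\alpha$. Summing over $\alpha$ gives $X_k^2\le\Lambda_{k-1}X_{k-1}X_k$. ∎

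## 6. Proofs of Theorem 1 and Corollary 2

Put $H=1+m+m^2T$. If $X_{k-1}\le CmH^q$, then $1+X_{k-1}+TX_{k-1}^2\le CH^{2q+1}$. Starting from $X_0\le Cm$, Proposition 10 therefore gives
$$
\Lambda_3X_3\le CmH^{q'} \tag{26}
$$
with an absolute exponent $q'$.

**Cross-sectional derivatives.** We have $F\sigma=\mathbb C\ell U+\Pi$, where
$$
\Pi=\tfrac12\mathbb C(A^TA)+\tilde\Pi,\qquad 
\tilde\Pi=\tfrac h2\mathbb C(B^TG+A^TB)+(\sigma-\mathbb CE)+hG\sigma.
$$
By (17) and (S), $\|\tilde\Pi\|_*\le\Lambda hK^2\le m$. Since $A$ is independent of $x_2$ and $x_3$, (18) gives $\|\Pi\|_*\le\Lambda_3X_3$.

For $j=2,3$,
$$
\partial_jV=(h\dot A+h^2\dot B+\omega JF)e_j.
$$
Use $h\|\dot A_\beta\|\le C\|\dot U_\beta\|$ from (6), the inequality $h^2\le\lambda$, and (18). They give $\|V_\beta\|_{H^1}\le\Lambda_3X_3$ for $|\beta|\le2$. Since $h^2\dot V_\alpha=(h^2/\lambda)Z_0V_\alpha$, it follows that
$$
h^2\|\mathcal D_\alpha\|_{H^{s_\alpha-1}}\le\Lambda_3X_3\qquad(|\alpha|\le2).
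$$
Apply Lemma 7 to $U_\alpha$ with $v=h^2\mathcal D_\alpha$. Together with (18), this gives $\|\ell U\|_*\le\Lambda_3X_3$. The same bound follows for $\|G\|_*$ and $\|E\|_*$.

By (26), the sum of the quantities estimated in Theorem 1 is now at most $C_1mH^{p_1}$. Here $C_1\ge1$ and the absolute exponent $p_1$ do not depend on $K$.

**Closing the bootstrap.** Choose $K=2C_1mH^{p_1}$. Then
$$
(1+K)^q\,\eta\,(K/m)^2\le Chm(1+T/\lambda)H^{q(p_1+1)+3p_1}.
$$
So (2) implies (S), for a sufficiently large absolute $p\ge p_1$ and sufficiently small $c$. Let $T_*$ be the maximal existence time. By continuity, $\mathcal N_\lambda\le K/2$ on $[0,T]\cap[0,T_*)$.

**Continuation.** Suppose that $T_*\le T$. In this paragraph bounds may depend on $h$ and the data. Since $h^2K$ is small, $\hat F$ stays in a compact subset of $\mathcal U$.

By (17) and $\langle\ddot u\rangle=h\langle f\rangle$, the fields $u,\dot u$ are bounded in $H^3$ and $\ddot u$ is bounded in $H^2$. Hence $\mathcal D=Q^T(\ddot u/h-f)$ is bounded in $H^2$.

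Lemma 4, the $L^\infty$ bounds in (17), and the tame product and composition estimates in $H^3$ give $\|\tilde\Pi\|_{H^3}\le\Lambda hK\|\ell U\|_{H^3}$. The field $A^TA$ is bounded in $H^3$ by (11). Lemma 7 with $s=3$ and absorption now bound $\ell U$ in $H^3$, and hence $u$ in $H^4$.

Thus $u$ is bounded in $C^2([0,T_*)\times\overline\Omega)$, which contradicts the local theory. Theorem 1 is proved. ∎

**Proof of Corollary 2.** For (a), take $m=Mh^\theta$, $\lambda=1$ and $T=c_Mh^{-\kappa}$ with $c_M\le1$. For small $h$ we have $T\ge1$.

If $\theta\ge1$, then $H$ is bounded and $hmT=Mc_M$. If $\theta\le1$, then $H\le C_Mh^{2\theta-\kappa}$ and
$$
1+\theta-\kappa+p(2\theta-\kappa)=0.
$$
In both cases (2) holds for small $c_M$. Part (b) is immediate from (2).

For (c), hypotheses (3.5), (3.7) and (3.8) of [1] give $\|f\|_T\le CMh^\theta$ and, at $t=0$,
$$
\|\ell u\|_*+\|\partial_t^4u\|+h^{-1}\max_{j\le3}|(\partial_t^ju,x^\perp)|\le CMh^{1+\theta}\qquad(\lambda=1).
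$$
Lemma 4 and (6) give $\|\nabla_hu\|_*\le CMh^{1+\theta}$. Poincaré's inequality and the product estimate then give $\mathcal N_1(0)\le C(Mh^\theta+M^2h^{2\theta})$.

For $\theta\ge0$, apply (b). For $\theta<0$ and fixed $T$, the left side of (2) is $O(h^{1+2\theta(2p+1)})$, which tends to zero in the stated range.

For (d), take $\lambda=h^2$. The equations read
$$
Z_0\hat V=h\operatorname{div}_h(\hat F\sigma),\qquad 
Z_0E=\operatorname{sym}(\hat F^Th\nabla_h\hat V),\qquad 
Z_0\hat F=h^3\nabla_h\hat V.
$$
By (10), $\hat F(0)$ is bounded in $H^3$. The operator $h\nabla_h\colon H^{s+1}\to H^s$ is bounded uniformly in $h$. Moreover $H^{3-i}\cdot H^{3-j}\subset H^{3-i-j}$ for $i+j\le3$. Induction on $j\le3$ gives
$$
\|Z_0^j(\hat V,E)(0)\|_{H^{3-j}}\le CMh^\theta.
$$
So $\mathcal N_{h^2}(0)\le CMh^\theta$, and (2) holds for $T=c_Mh^{1-\theta}$. ∎

## 7. Proof of Theorem 3

Put $\varepsilon=h^\theta$ and $\tilde f=(\bar f_0-\langle f_0\rangle)_S$. For small $h$, all the preceding estimates hold with $K=O(\varepsilon)$ and $\Lambda=O(1)$. Constants may now depend on $M,T,f_0$. We have
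$$
\bar U_S=\varepsilon Q^Tw_h,\qquad \bar V_S=\varepsilon Q^T\dot w_h,\qquad \bar{\mathcal D}_S=\varepsilon Q^T(\ddot w_h-\tilde f).
$$
In particular, $w_h$ is bounded in $H^4$ and $\dot w_h$ in $H^3$. By (21), $\ddot\phi_h$ is bounded.

**The beam equation.** For $j=2,3$ there are a constant $c_j$ and a quadratic polynomial $\chi_j(x_2,x_3)\in\mathbb R^3$ such that
$$
\operatorname{sym}(c_jx^\perp\,|\,\partial_2\chi_j\,|\,\partial_3\chi_j)=x_j(e_1\otimes e_1-E_*).
$$
Indeed, both $(1,1)$ entries vanish. A linear symmetric $2\times2$ field is the symmetric gradient of a quadratic field. A linear planar vector field is a gradient plus a multiple of $x^\perp$.

For $\zeta=(0,\zeta_2,\zeta_3)$ in the unit ball of $H^3(\mathbb T)$, set
$$
\varphi=\zeta-h(x_S\cdot\zeta')e_1+\sum_{j=2,3}\big(hc_j\zeta_j'x^\perp+h^2\zeta_j''\chi_j\big).
$$
Then $\varphi\perp x^\perp$. In $L^2$ we have $\varphi=\zeta+O(h)$ and $\ell\varphi=-(x_S\cdot\zeta'')E_*+O(h)$.

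By (17), for $j=2,3$,
$$
\partial_jE_{11}=\partial_1G_{1j}+O(h\varepsilon)=-\bar U_j''+O(h\varepsilon)\quad\text{in }L^2.
$$
Hence $E_{11}-\bar E_{11}=-x_S\cdot\bar U''+O(h\varepsilon)$. Since $\mathbb CE:E_*=YE_{11}$, this gives
$$
(\sigma,\ell\varphi)=Y(\mathbb I_0\bar U_S'',\zeta'')+O(h\varepsilon).
$$
Next, (24) with $\gamma=0$, together with (8) and (9), gives
$$
(\sigma,b(U,\varphi))=\frac Y{2L}\|\bar U_S'\|^2(\bar U_S',\zeta')+O(h\varepsilon/\lambda).
$$
Also $(\mathcal D,\varphi-\zeta)=O(h\varepsilon/\lambda)$. Inserting these three relations into (13) yields
$$
\ddot w_h+Y\mathbb I_{\phi_h}w_h''''-\frac{\varepsilon^2Y}{2L}\|w_h'\|^2w_h''=\tilde f+O(h/\lambda)\quad\text{in }L^\infty_tH^{-3}. \tag{27}
$$

**The angle.** From (14), (15) and $\|U-\bar U\|\le Ch\varepsilon$,
$$
\big[\omega d+\varepsilon^2(\dot w_h,Jw_h)\big]_0^t
=\int_0^t\big(\varepsilon(f_0,Qx^\perp)+\varepsilon^2(\tilde f,Jw_h)\big)+O(h\varepsilon^2), \tag{28}
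$$
where $d=\mu+O(h\varepsilon)$.

**Proof of (a).** By (27), $\ddot w_h$ is bounded in $H^{-3}$. Interpolation and the Arzelà–Ascoli theorem show that $(w_h,\phi_h)$ is precompact in $C^1([0,T];H^2\times\mathbb R)$. Every limit has $w\in L^\infty_tH^4$ and satisfies the first equation in (4). That equation implies
$$
\partial_t(\dot w,Jw)=(\tilde f,Jw)-Y(\mathbb I_\phi w'',Jw''). \tag{29}
$$
The limit of (28) then gives the second equation.

For uniqueness, let $(v,\vartheta)$ be the difference of two solutions, one of which has angle $\phi$. The $H^4$ bounds give
$$
\|\ddot v+Y\mathbb I_\phi v''''\|+|\ddot\vartheta|\le C(\|v\|_{H^2}+|\vartheta|).
$$
Gronwall's inequality for $\|\dot v\|^2+\|v\|^2+Y(\mathbb I_\phi v'',v'')+\vartheta^2+\dot\vartheta^2$ shows that the difference vanishes. Hence the whole family converges.

**Proof of (b).** Let $w_*=\chi(t)\cos(2\pi x_1/L)(e_2+e_3)$, where $\chi$ is smooth, vanishes near $0$, and is not identically zero on $[0,T]$. Define $f_0$ by inserting $w=w_*$ and $\phi=0$ into the left side of the first equation in (4). Zero initial data are admissible, and $(f_0,Qx^\perp)=0$.

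We have $h^{-1}(u,x^\perp)=d\sin\phi_h$, and we take $\phi_h(0)=0$. If (b) failed, then $\phi_h=o(\varepsilon^2)$ uniformly along a sequence. The limit angle would be $\phi=0$. The uniqueness argument, applied to the first equation alone, would give $w=w_*$.

Dividing (28) by $\varepsilon^2$ and using (29), we would obtain
$$
\varepsilon^{-2}\mu\,\dot\phi_h(t)\to\frac{YL}2\Big(\frac{2\pi}L\Big)^4(I_3-I_2)\int_0^t\chi^2
$$
uniformly on $[0,T]$. Then $\varepsilon^{-2}\phi_h(T)$ would have a nonzero limit, a contradiction. ∎
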